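\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{stmaryrd}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Li}{L_{\infty}}
\newcommand{\mpi}{\mu_{p^{\infty}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\rank}{\mathrm{rank}}
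\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}

\title[A classification of local Iwasawa modules]
{A classification of local Iwasawa modules\\
and a criterion for the vanishing of $\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field and let $\Li/K$ be a Galois extension whose group $\G$ is a one-dimensional $p$-adic Lie group, possibly with $p$-torsion. We classify the natural Iwasawa module of $\Li/K$ up to isomorphism. We give an explicit model, a complete set of invariants and the decomposition into indecomposable modules. If $\G$ is a pro-$p$-group and $K$ contains the $2p$-th roots of unity, we determine exactly which modules occur. For number fields we show that the known description of the norm-coherent units at the prime $(p)$ is equivalent to Iwasawa's conjecture $\mu = 0$.
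\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an extension $K$ of $\Q_p$ of finite degree $n$. Let $\Li/K$ be a Galois extension whose group $\G$ is a $p$-adic Lie group, and let $\Lambda = \Lambda(\G)$ be the Iwasawa algebra. Local Iwasawa theory is largely the study of two $\Lambda$-modules. The first is the Galois group $X_{\Li}$ of the maximal abelian pro-$p$-extension of $\Li$. The second is its inertia subgroup $U^1(\Li)$, the module of norm-coherent principal units.

The groups that matter most in equivariant Iwasawa theory are the one-dimensional ones, $\G = H \rtimes \Gamma$ with $H$ finite and $\Gamma \simeq \Z_p$. If $\G = H \times \Gamma$, the order of $H$ is prime to $p$ and $\Li$ contains all $p$-power roots of unity, then it is classical \cite[Chapter XI, \S 2]{NSW} that
\begin{equation} \label{eqn:intro}
	X_{\Li} \simeq \Z_p(1) \oplus \Lambda^n.
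\end{equation}
By means of an analogue of Swan's theorem, Nickel \cite[Theorem 4.3]{Ni} showed that for arbitrary $H$ such an isomorphism exists after localization at any prime ideal of height $1$. This is used in his work on the main conjecture for local fields \cite{Ni-mc}. He pointed out that the structure before localization is an open question if $p$ divides $|H|$. The main purpose of this article is to answer it.

Let $W$ be the group of $p$-power roots of unity in $\Li$. Inflation and the invariant map of the Brauer group of $K$ define a character
\[
	\xi = \xi_{\Li/K}: H^2(\G, W) \longrightarrow \Q_p/\Z_p.
\]
The closest earlier work is that of Jannsen \cite[\S\S 4 and 5]{Ja}, who introduced this invariant and proved that $n$, $W$ and $\xi$ determine $X_{\Li}$. For finite extensions we also refer to Jannsen and Wingberg \cite{JW}, Gruenberg and Weiss \cite{GW} and Nguyen Quang Do \cite{NQD}. Explicit results for groups without $p$-torsion are due to Wintenberger \cite{Wi} and Venjakob \cite{Ve}. To turn Jannsen's theorem into a classification, one has to write the modules down, decide when two of them are isomorphic, and find out which of them come from field extensions. As far as we know, this has not been done for infinite groups with $p$-torsion.

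Our models are the middle homology groups $M(v,w)$ of complexes
\[
	\Lambda \stackrel{v}{\longrightarrow} \Lambda^m
	\stackrel{w}{\longrightarrow} \Lambda,
\]
where the entries of $v$ generate the annihilator of $W$ and those of $w$ generate the augmentation ideal. The tensor $\sum v_i \otimes w_i$ may be read as a character of $H^2(\G,W)$. Whenever this character is $\xi$, we have
\begin{equation} \label{eqn:intro-model}
	X_{\Li} \oplus \Lambda^m \simeq M(v,w) \oplus \Lambda^{n+2}.
\end{equation}
This is an explicit form of Jannsen's theorem, and there is a similar formula for $U^1(\Li)$. Our main results are the following.

First, if $\G$ is one-dimensional or has dimension at least $4$, then $X_{\Li}$ conversely determines $n$, $W$ and $\Z_p \xi$. Apart from a projective summand, $X_{\Li}$ is indecomposable if $\xi \neq 0$, and it is the sum of at most two explicit indecomposable modules if $\xi = 0$ (Theorem \ref{thm:main}).

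Second, let $\G$ be a pro-$p$-group and let $K$ contain the $2p$-th roots of unity. Then \emph{every} module $M(v,w)$ with $m = n+2$ is the Iwasawa module of a $\G$-extension of $K$, provided only that $W^{\G}$ has the right order (Theorem \ref{thm:existence}). This completes the classification for such groups. For instance, if $H = (\Z/p\Z)^r$ and $n \geq 2r$, the cyclotomic towers over $K$ with group $H \times \Gamma$ give exactly
\[
	1 + \frac{p^{r(r+1)/2}-1}{p-1}
\]
different modules, although these all have the same localizations.

Third, for cyclotomic towers we decide when \eqref{eqn:intro} survives. It does so if and only if a Sylow $p$-subgroup of $H$ is cyclic and is generated by the norm residue symbols of the roots of unity (Theorem \ref{thm:classical}). In particular, $p$-torsion in $\G$ does not always destroy \eqref{eqn:intro}. This qualifies a remark in the introduction of \cite{Ni}.

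For number fields, Nickel \cite[Theorem 5.5]{Ni} determined the norm-coherent units after localization at $(p)$, assuming Iwasawa's conjecture $\mu = 0$. We show that his conclusion in turn implies the conjecture, and that cyclic extensions of degree $p$ suffice for this (Theorem \ref{thm:global}). So the hypothesis cannot be removed without proving it.

We do not prove any new case of Iwasawa's conjecture. Our existence theorem is restricted to pro-$p$-groups. Moreover, if $U^1(\Li) \neq X_{\Li}$, then we describe $U^1(\Li)$ up to isomorphism but do not decide when two of these descriptions agree.\\

The plan of the article is as follows. In \S \ref{sec:pairs} we introduce the modules $M(v,w)$, and in \S \ref{sec:homotopy} we classify and decompose them. Both sections are purely algebraic. Local fields are treated in \S \ref{sec:local} and number fields in \S \ref{sec:global}.

\subsection*{Notation and conventions}
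A $p$-adic field is a finite extension of $\Q_p$, and $G_K$ is the absolute Galois group of a field $K$. All $p$-adic Lie groups are compact and infinite. As in \cite{Ni}, we call such a group \emph{one-dimensional} if it has the form $H \rtimes \Gamma$ as above. It then has an open central subgroup $\Gamma_0 \simeq \Z_p$. A \emph{$\G$-extension} is a Galois extension together with an identification of its Galois group with $\G$.

Modules are left modules if nothing else is said. The Pontryagin dual $M^{\vee}$ of a left module $M$ is regarded as a right module. We write $M \sim N$ if $M$ and $N$ become isomorphic after adding finitely generated projective modules.

\section{A family of Iwasawa modules} \label{sec:pairs}

\subsection{Pairs and their classes}
Let $\G$ be a $p$-adic Lie group, let $\Lambda := \Z_p\llbracket \G \rrbracket$ and let $\Delta$ be the augmentation ideal. The ring $\Lambda$ is noetherian \cite{La}. The endomorphism ring of a finitely generated $\Lambda$-module is profinite, and so it is local if the module is indecomposable. Hence the Krull--Schmidt theorem holds for finitely generated $\Lambda$-modules, and we may cancel direct summands.

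Let $W$ be a discrete $\G$-module whose underlying group embeds into $\Q_p/\Z_p$. We allow $W = 0$. Let $J$ be the annihilator of $W$ in $\Lambda$, a two-sided ideal, and put $Z := \Lambda/J$. There is an isomorphism of right modules $Z \simeq W^{\vee}$, which is unique up to $\Z_p^{\times}$. We define
\begin{equation} \label{eqn:T}
\begin{split}
	T(\G,W) & := \ker(J \otimes_{\Lambda} \Delta \longrightarrow \Delta)
	= \Tor_1^{\Lambda}(Z, \Delta) \\
	& \phantom{:}= \Tor_2^{\Lambda}(Z, \Z_p) \simeq H^2(\G, W)^{\vee}.
\end{split}
\end{equation}
This is a finitely generated $\Z_p$-module. We call two of its elements \emph{associated} if they generate the same $\Z_p$-submodule, that is, if they differ by a factor in $\Z_p^{\times}$.

\begin{remark} \label{rem:finite}
	If the centre of $\G$ is open, then $T(\G,W)$ is finite. This is clear for finite $W$. If $W$ is infinite and $\G$ acts on it through an infinite quotient, then some central element acts as a scalar $a \neq 1$, and $a-1$ annihilates $H^2(\G,W)$. We only claim finiteness in these two cases, which are the only ones that arise from $p$-adic fields.
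\end{remark}

\begin{definition}
	A \emph{$W$-pair of length $m$} consists of a row $v = (v_1, \dots, v_m)$ and a column $w = (w_1, \dots, w_m)^t$ with entries in $\Lambda$ such that
	\[
		\sum_i v_i \Lambda = J, \qquad \sum_i \Lambda w_i = \Delta,
		\qquad \sum_i v_i w_i = 0.
	\]
	Its \emph{class} is $[v,w] := \sum_i v_i \otimes w_i \in T(\G,W)$.
\end{definition}

Every element of $T(\G,W)$ is the class of a $W$-pair. Indeed, write it as a sum of pure tensors, and append entries $(v_i, 0)$ and $(0, w_i)$ until $J$ and $\Delta$ are generated.

Right multiplication by $v$ and $w$ defines a complex
\[
	C(v,w): \quad \Lambda \longrightarrow \Lambda^m \longrightarrow \Lambda,
\]
which we place in homological degrees $2$, $1$ and $0$. The first map is injective. For if $\lambda v = 0$, then $\lambda J = 0$, so that $\lambda \Lambda$ is finitely generated over $\Z_p$. This forces $\lambda = 0$, because $\Lambda$ is free over the Iwasawa algebra of an open uniform subgroup, which is a domain of infinite $\Z_p$-rank.

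We put $Y(v) := \Lambda^m / \Lambda v$ and let $M(v,w)$ be the homology of $C(v,w)$ in degree $1$. Then $\pd_{\Lambda} Y(v) \leq 1$, and we have an exact sequence
\begin{equation} \label{eqn:MYD}
	0 \longrightarrow M(v,w) \longrightarrow Y(v) \longrightarrow \Delta
	\longrightarrow 0.
\end{equation}

\begin{lemma} \label{lem:recover}
	Let $C = C(v,w)$. Then the following hold.
	\begin{enumerate}
		\item We have $H^2(\Hom_{\Lambda}(C,\Lambda)) = Z$.
		\item The image of the map
		\[
			H_2(Z \otimes_{\Lambda} C) = \Tor_1^{\Lambda}(Z, Y(v))
			\longrightarrow T(\G,W)
		\]
		induced by the augmentation $C \rightarrow \Z_p$ is $\Z_p [v,w]$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Part (i) restates the condition on $v$. For (ii) we note that
	\[
		\Tor_1^{\Lambda}(Z, Y(v)) = \ker(J^m/Jv \longrightarrow Y(v))
		= \Lambda v / Jv
	\]
	is generated over $\Z_p$ by $v$. The image of $v$ in $J \otimes_{\Lambda} \Delta$ is $[v,w]$.
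\end{proof}

\begin{prop} \label{prop:stable}
	Let $(v,w)$ and $(v',w')$ be $W$-pairs of lengths $m$ and $m'$ with associated classes. Then
	\[
		M(v,w) \oplus \Lambda^{m'} \simeq M(v',w') \oplus \Lambda^{m}.
	\]
\end{prop}

\begin{proof}
	We multiply $v$ by a unit of $\Z_p$ so that the classes are equal. A \emph{base change} $(v,w) \mapsto (vg, g^{-1}w)$ with $g \in \mathrm{GL}_m(\Lambda)$ alters neither the class nor the isomorphism type of the module. Appending an entry $(0,0)$ adds a summand $\Lambda$. The same holds for an entry $(a,0)$ with $a \in J$ or $(0,b)$ with $b \in \Delta$, since an elementary base change turns such an entry into $(0,0)$.

	We may therefore replace the two rows by $(v,0)$ and $(0,v')$, and both columns by the concatenation of $w$ and $w'$. In other words, we may assume that $m = m'$ and $w = w'$.

	Now $v'-v \in J^m = J \otimes_{\Lambda} \Lambda^m$ maps to zero in $J \otimes_{\Lambda} \Delta$, and so it lies in $J \cdot \ker(w)$. Hence $v' = v + vA$ for a square matrix $A$ with $Aw = 0$. In length $2m$, each of the steps
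	\[
		(v,0) \mapsto (v,v) \mapsto (v+vA, v) = (v',v) \mapsto (v',0)
	\]
	is given by a block triangular base change that fixes the column $(w,0)^t$. Thus $M(v,w) \oplus \Lambda^m \simeq M(v',w) \oplus \Lambda^m$, and we cancel $\Lambda^m$.
\end{proof}

\begin{definition}
	For $\xi \in T(\G,W)$ choose a $W$-pair $(v,w)$ of class $\xi$. We let $M(\xi)$ be the module that remains after deleting all indecomposable projective summands of $M(v,w)$.
\end{definition}

By Proposition \ref{prop:stable} the module $M(\xi)$ depends only on $W$ and $\Z_p\xi$.

\subsection{Pairs of minimal length}
In this subsection $\G$ is a pro-$p$-group, so that $\Lambda$ is local with maximal ideal $\mathfrak m$, say. Put $\overline J := J/J\mathfrak m$ and $\overline{\Delta} := \Delta/\mathfrak m \Delta$. The image of $\xi \in T(\G,W)$ in $\overline J \otimes_{\F_p} \overline{\Delta}$ is a linear map $\overline{\xi}: \overline J^{\vee} \rightarrow \overline{\Delta}$. We set
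\begin{equation} \label{eqn:m}
	m(\xi) := \dim \overline J + \dim \overline{\Delta}
	- \rank(\overline{\xi}).
\end{equation}

\begin{prop} \label{prop:minimal}
	The minimal length of a $W$-pair of class $\xi$ is $m(\xi)$.
\end{prop}

\begin{proof}
	A pair of length $m$ and class $\xi$ gives an injection $\overline v: \overline J^{\vee} \rightarrow \F_p^m$ and a surjection $\overline w: \F_p^m \rightarrow \overline{\Delta}$ with composite $\overline{\xi}$. We have
	\[
		m - \dim \overline{\Delta} = \dim \ker(\overline w) \geq
		\dim(\ker(\overline w) \cap \mathrm{im}(\overline v))
		= \dim \overline J - \rank(\overline{\xi}),
	\]
	and so $m \geq m(\xi)$.

	Suppose that the inequality is strict. Then $\F_p^m$ has a basis whose last vector lies in $\ker(\overline w)$ and whose other vectors span a space containing $\mathrm{im}(\overline v)$. After a base change we thus have $v_m \in J \mathfrak m$ and $w_m \in \mathfrak m \Delta$. By Nakayama's lemma the other $w_i$ generate $\Delta$. So a base change makes $w_m = 0$ and leaves $v_m$ unchanged. In the same way, a further base change makes $v_m = 0$ and leaves $w$ unchanged. We delete the last entry and obtain a shorter pair of class $\xi$.
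\end{proof}

\section{Homotopy theory} \label{sec:homotopy}

\subsection{The extension class}
Let $(v,w)$ be a $W$-pair and abbreviate $C(v,w)$, $Y(v)$ and $M(v,w)$ to $C$, $Y$ and $M$. In the derived category of $\Lambda$-modules there is an exact triangle
\begin{equation} \label{eqn:triangle}
	M[1] \longrightarrow C \longrightarrow \Z_p
	\stackrel{u}{\longrightarrow} M[2],
\end{equation}
where $u$ belongs to $\Ext^2_{\Lambda}(\Z_p, M) = \Ext^1_{\Lambda}(\Delta, M) = H^2(\G,M)$. The point of the next lemma is that the abstract module $M$ knows $u$ up to a unit.

\begin{lemma} \label{lem:cyclic}
	The $\Z_p$-module $H^2(\G,M)$ is generated by $u$ in each of the following cases.
	\begin{enumerate}
		\item[(a)] $\G$ is one-dimensional.
		\item[(b)] $\G$ has dimension at least $4$.
		\item[(c)] $\G$ has dimension $3$ and no element of order $p$, and $[v,w]$ has infinite order.
	\end{enumerate}
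\end{lemma}

\begin{proof}
	The triangle \eqref{eqn:triangle} gives an exact sequence
	\[
		\Z_p \stackrel{u}{\longrightarrow} H^2(\G,M) \longrightarrow
		\Ext^1_{\Lambda}(\Z_p, C) \stackrel{\alpha}{\longrightarrow}
		H^1(\G,\Z_p).
	\]
	So we have to show that $\alpha$ is injective. Let $d$ be the dimension of $\G$. Since $\G$ has an open subgroup that is a Poincar\'e group of dimension $d$ \cite{La}, we have
	\begin{equation} \label{eqn:vanishing}
		H^i(\G,\Lambda) = 0 \quad \mbox{for } i \neq d,
	\end{equation}
	and the right module $O := H^d(\G,\Lambda)$ is free of rank $1$ over $\Z_p$. In case (b) it follows at once that $\Ext^1_{\Lambda}(\Z_p,C) = 0$.

	In case (a) we have $H^2(\G,Y) = 0$ by \eqref{eqn:vanishing}. Hence the inclusion of the term of degree $0$ induces a surjection $H^1(\G,\Lambda) \rightarrow \Ext^1_{\Lambda}(\Z_p,C)$. Its composite with $\alpha$ is induced by the augmentation of $\Lambda$. Put $G := \G/\Gamma_0$. Restriction to $\Gamma_0$ identifies $H^1(\G,\Lambda)$ with $H^1(\Gamma_0,\Lambda)^G = \Z_p[G]^G$, and the augmentation is injective on $\Z_p[G]^G$. So the composite is injective, and hence so is $\alpha$.

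	In case (c), Poincar\'e duality identifies $\alpha$ with the natural map
	\[
		H_2(O \otimes_{\Lambda} C) \longrightarrow \Tor_2^{\Lambda}(O,\Z_p).
	\]
	The source consists of the elements of $O$ that are annihilated by $J$. If it is nonzero, then $O \simeq Z$. In that case the source is $\Z_p$, and the image is infinite by Lemma \ref{lem:recover}(ii). So $\alpha$ is injective.
\end{proof}

\begin{corollary} \label{cor:summand}
	Assume one of the conditions of Lemma \ref{lem:cyclic}, and let $M = M_1 \oplus M_2$. Then $M_1$ or $M_2$ is a direct summand of $Y$.
\end{corollary}

\begin{proof}
	As $\Ext^1_{\Lambda}(\Delta,M)$ is a cyclic $\Z_p$-module, we have $\Ext^1_{\Lambda}(\Delta,M_i) = 0$ for one index $i$. By \eqref{eqn:MYD} the projection $M \rightarrow M_i$ then extends to $Y$.
\end{proof}

\subsection{Classification and decomposition}

\begin{theorem} \label{thm:rigidity}
	Let $(v,w)$ be a $W$-pair and let $(v',w')$ be a $W'$-pair. Suppose that each satisfies one of the conditions of Lemma \ref{lem:cyclic}. Then $M(v,w) \sim M(v',w')$ if and only if $W \simeq W'$ and the two classes are associated. Moreover, the modules are isomorphic if and only if in addition the pairs have the same length.
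\end{theorem}

\begin{proof}
	The conditions are sufficient by Proposition \ref{prop:stable}. For the converse, we mark the objects attached to the second pair with a prime. Let $f: M \oplus P \rightarrow M' \oplus P'$ be an isomorphism, where $P$ and $P'$ are finitely generated and projective.

	By Lemma \ref{lem:cyclic} and \eqref{eqn:vanishing}, both $f_{\ast} u$ and $u'$ generate $H^2(\G, M' \oplus P')$. After multiplying $f$ by a unit of $\Z_p$ we may assume that $f_{\ast} u = u'$. The triangles \eqref{eqn:triangle} then yield an isomorphism
	\[
		C \oplus P[1] \simeq C' \oplus P'[1]
	\]
	in the derived category that is compatible with the maps to $\Z_p$. Lemma \ref{lem:recover}(i) gives $Z \simeq Z'$ and so $W \simeq W'$. Lemma \ref{lem:recover}(ii) then gives $\Z_p[v,w] = \Z_p[v',w']$. If $P = P' = 0$, then Proposition \ref{prop:stable} and cancellation show that the lengths agree.
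\end{proof}

We write $\Omega^2 \Z_p$ for the kernel of a surjection $\Lambda^m \rightarrow \Delta$ with its projective summands deleted. The module $Y(v)$ is a transpose of the right module $Z$ in the sense of \cite[Chapter V, \S 4]{NSW}. We write $DZ$ for $Y(v)$ with its projective summands deleted. Both modules are well defined up to isomorphism.

\begin{theorem} \label{thm:decomposition}
	Suppose that $\G$ is one-dimensional or has dimension at least $4$, and let $\xi \in T(\G,W)$. Then the following hold.
	\begin{enumerate}
		\item We have $M(0) \simeq \Omega^2\Z_p \oplus DZ$, and each of these two summands is indecomposable or zero.
		\item If $\xi \neq 0$, then $M(\xi)$ is indecomposable.
		\item If $\G$ is a pro-$p$-group and $(v,w)$ has length $m$ and class $\xi$, then $M(v,w) \simeq M(\xi) \oplus \Lambda^{m - m(\xi)}$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	The transpose is a duality of homotopy categories \cite[Proposition 5.4.9]{NSW}, and the endomorphism ring of $Z$ is a quotient of $\Z_p$. So $DZ$ is indecomposable or zero.

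	Let the entries of $v$ generate $J$ and let those of $w$ generate $\Delta$. The row $(v,0)$ and the column $(0,w)^t$ form a pair of class $0$ with module $Y(v) \oplus \ker(w)$. This gives the isomorphism in (i). Now take $W = 0$. Then $Y(v)$ is projective, and Corollary \ref{cor:summand} shows that $\Omega^2\Z_p$ is indecomposable or zero.

	For (ii), suppose that $M = M_1 \oplus M_2$ and that neither summand is projective. By Corollary \ref{cor:summand} we may assume that $Y = Y_1 \oplus M_2$. Since $DZ$ is indecomposable, $Y_1$ is projective. The map $Y \rightarrow \Delta$ factors through $Y_1$, and so $\xi = 0$ by Lemma \ref{lem:recover}(ii). Next suppose that $M$ is projective. Then \eqref{eqn:MYD} splits by \eqref{eqn:vanishing}, so that $\pd_{\Lambda}\Z_p \leq 2$. Under our assumption this forces $\G$ to have cohomological $p$-dimension $1$, and again $\xi = 0$.

	For (iii) it suffices, by Propositions \ref{prop:stable} and \ref{prop:minimal}, to show that $M$ has no summand $\Lambda$ if the pair has minimal length. By \eqref{eqn:vanishing} a projection $M \rightarrow \Lambda$ would extend to $Y$. We would obtain a linear form $f$ on $\Lambda^m$ and an element $e \in \ker(w)$ with $f(v) = 0$ and $f(e) = 1$. With respect to a basis of $\ker(f)$ together with $e$, the last entries of $v$ and $w$ vanish. This contradicts minimality.
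\end{proof}

\section{Iwasawa theory of local fields} \label{sec:local}

\subsection{Galois cohomology}
Let $K$ be a $p$-adic field of degree $n$ over $\Q_p$, and let $\Li/K$ be a $\G$-extension. We write $W_F$ for the group of $p$-power roots of unity in a field $F$, and we take $W = W_{\Li}$. The group $H^2(K,W)$ is a subgroup of the Brauer group of $K$.

\begin{definition}
	We let $\xi_{\Li/K}$ be the composite map
	\[
		H^2(\G,W) \stackrel{\mathrm{inf}}{\longrightarrow} H^2(K,W)
		\stackrel{\inv}{\longrightarrow} \Q_p/\Z_p.
	\]
	By \eqref{eqn:T} we regard it as an element of $T(\G,W)$, well defined up to $\Z_p^{\times}$.
\end{definition}

The next result is a reformulation of Jannsen's description of $X_{\Li}$ in \cite{Ja}. We include the short proof.

\begin{prop} \label{prop:model}
	There is a $W$-pair of length $n+2$ and class $\xi_{\Li/K}$ whose module is isomorphic to $X_{\Li}$. Hence \eqref{eqn:intro-model} holds for every $W$-pair $(v,w)$ of length $m$ and class $\xi_{\Li/K}$.
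\end{prop}

\begin{proof}
	The group $G_K$ is generated by $n+2$ elements \cite[Theorem 7.4.1]{NSW} and has cohomological $p$-dimension $2$. So there is a resolution
	\[
		0 \longrightarrow P \longrightarrow \Z_p\llbracket G_K \rrbracket^{n+2}
		\longrightarrow \Z_p\llbracket G_K \rrbracket \longrightarrow \Z_p
		\longrightarrow 0
	\]
	with $P$ projective. Tate's Euler characteristic formula gives $\dim \Hom_{G_K}(P,A) = \dim A$ for every simple discrete $\F_p[G_K]$-module $A$. A compact projective module is determined by these numbers, and so $P$ is free of rank $1$.

	Taking $G_{\Li}$-coinvariants, we obtain a complex $C$ of the form $\Lambda \rightarrow \Lambda^{n+2} \rightarrow \Lambda$, given by a row $v$ and a column $w$. Its homology is $\Z_p$ in degree $0$ and $X_{\Li}$ in degree $1$. For a finite $\Lambda$-module $A$, local duality gives natural isomorphisms
	\[
		A \big/ \textstyle\sum_i v_i A = H^2(K,A) \simeq \Hom_{\G}(A,W)^{\vee}
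		\simeq Z \otimes_{\Lambda} A.
	\]
	In the limit we find that the right module $\Lambda/\sum_i v_i \Lambda$ is isomorphic to $\Lambda/J$. It follows that $\sum_i v_i \Lambda$ contains $J$, and then that it equals $J$. So $(v,w)$ is a $W$-pair.

	The map in Lemma \ref{lem:recover}(ii) is dual to the inflation $H^2(\G,W) \rightarrow H^2(K,W)$. As $\inv$ is injective, it generates $H^2(K,W)^{\vee}$. Hence $[v,w]$ is associated to $\xi_{\Li/K}$, and we rescale $v$. The last claim is Proposition \ref{prop:stable}.
\end{proof}

\subsection{Local Iwasawa modules}

\begin{theorem} \label{thm:main}
	Suppose that $\G$ is one-dimensional or has dimension at least $4$. Let $\Li/K$ be a $\G$-extension and put $\xi := \xi_{\Li/K}$. Then the following hold.
	\begin{enumerate}
		\item Let $\Li'/K'$ be a $\G$-extension of a second $p$-adic field. Then $X_{\Li} \simeq X_{\Li'}$ if and only if $[K:\Q_p] = [K':\Q_p]$, the $\G$-modules $W_{\Li}$ and $W_{\Li'}$ are isomorphic, and $\xi$ is associated to $\xi_{\Li'/K'}$.
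		\item We have $X_{\Li} \simeq M(\xi) \oplus P$ with $P$ projective. The module $M(\xi)$ is indecomposable if $\xi \neq 0$, and it is $\Omega^2\Z_p \oplus DZ$ if $\xi = 0$.
		\item If $\G$ is a pro-$p$-group, then $P$ is free of rank $n + 2 - m(\xi)$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Combine Proposition \ref{prop:model} with Theorems \ref{thm:rigidity} and \ref{thm:decomposition}.
\end{proof}

We now turn to the units. Let $\Li^u$ be the compositum of $\Li$ and the unramified $\Z_p$-extension of $K$. The group $\Gamma^u := \Gal(\Li^u/\Li)$ is trivial or isomorphic to $\Z_p$.

\begin{corollary} \label{cor:units}
	Let $(v,w)$ be a pair of length $m$ and class $\xi_{\Li^u/K}$ for the group $\Gal(\Li^u/K)$. Then there is an isomorphism of $\Lambda$-modules
	\[
		U^1(\Li) \oplus \Lambda^m \simeq M(v,w)_{\Gamma^u} \oplus \Lambda^{n+2}.
	\]
	If $\Gamma^u$ is trivial, then Theorem \ref{thm:main} holds with $U^1(\Li)$ in place of $X_{\Li}$.
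\end{corollary}

\begin{proof}
	By class field theory $U^1(\Li)$ is the kernel of $X_{\Li} \rightarrow \Gamma^u$. Since $H_2(\Gamma^u,\Z_p) = 0$, this kernel is the module of coinvariants $(X_{\Li^u})_{\Gamma^u}$. Now apply Proposition \ref{prop:model} to $\Li^u/K$.
\end{proof}

By Remark \ref{rem:finite}, there are only finitely many modules $X_{\Li}$ for given $n$, $W$ and one-dimensional $\G$. This changes in higher dimension.

\begin{example}
	Let $p$ be odd and $K = \Q_p$. For $a \in p(1+p\Z_p)$ let $\Li$ be obtained by adjoining all $p$-power roots of $a$ to the unramified $\Z_p$-extension of $\Q_p$. This is a $\G$-extension for
	\[
		\G = (\Z_p(1) \rtimes \Z_p^{\times}) \times \Z_p,
	\]
	and the tautological class $\tau \in H^1(\G,\Z_p(1))$ inflates to the Kummer class of $a$. We identify the characters $\psi: \G \rightarrow \Q_p/\Z_p$ with those of $\Q_p^{\times}$. Then $\xi_{\Li/K}(\psi \cup \tau) = \pm\psi(a)$. So $\xi_{\Li/K}$ has infinite order, and its kernel determines $a$. By case (c) of Theorem \ref{thm:rigidity}, the modules $U^1(\Li) = X_{\Li}$ for different $a$ are pairwise non-isomorphic.
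\end{example}

\subsection{The modules that occur}
In this subsection $\G$ is a pro-$p$-group. If $W_K$ is trivial, then $W = 0$ and there is only one possible module. We assume that $q := |W_K| > 2$, which means that $K$ contains the $2p$-th roots of unity. We identify $\mu_p$ with $\F_p$.

\begin{lemma} \label{lem:central}
	Let $G$ be a pro-$p$-group that acts on $\mpi$, and let $G'$ be a central extension of $G$ by $\F_p$. There is an exact sequence
	\[
		H^2(G,\mpi) \stackrel{\mathrm{inf}}{\longrightarrow} H^2(G',\mpi)
		\stackrel{\delta}{\longrightarrow} H^1(G,\mu_p)
	\]
	with the following property. Let $\pi': \Pi \rightarrow G'$ and $c: \Pi \rightarrow \F_p$ be homomorphisms of profinite groups, and let $\pi: \Pi \rightarrow G$ be induced by $\pi'$. Then for every $\omega \in H^2(G',\mpi)$ we have in $H^2(\Pi,\mpi)$
	\begin{equation} \label{eqn:twist}
		(c\pi')^{\ast}\omega = \pi'^{\ast}\omega + \pi^{\ast}\delta(\omega) \cup c.
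	\end{equation}
\end{lemma}

\begin{proof}
	Let $\mathcal E$ be the extension of $G'$ by $\mpi$ with class $\omega$. The preimage $N$ of $\F_p$ in $\mathcal E$ is abelian, being a central extension of a cyclic group. So $N$ is a $G$-module. We let $\delta(\omega)$ be its class in $\Ext^1_G(\F_p,\mpi)$. This group equals $H^1(G,\mu_p)$ because $\mpi$ is divisible. We choose the sign of this identification so that cup product with $\delta(\omega)$ is the connecting map of $N$ on $H^1(-,\F_p)$.

	If $\delta(\omega) = 0$, then $\F_p$ lifts to a normal subgroup of $\mathcal E$, and so $\omega$ is inflated from $G$. The converse is clear.

	Now choose continuous maps $\hat{\pi}: \Pi \rightarrow \mathcal E$ and $\hat c: \Pi \rightarrow N$ that lift $\pi'$ and $c$. The factor set of $\hat c \hat{\pi}$ is that of $\hat{\pi}$ multiplied by $\hat c(\sigma) \cdot {}^{\sigma}\hat c(\rho) \cdot \hat c(\sigma\rho)^{-1}$. The latter cocycle represents the image of $c$ under the connecting map, and \eqref{eqn:twist} follows.
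\end{proof}

The proof of the next theorem is by successive approximation, in the spirit of the classification of Demushkin groups \cite{Lab}.

\begin{theorem} \label{thm:existence}
	Let $K$ be a $p$-adic field of degree $n$ with $q = |W_K| > 2$. Let $\G$ be a pro-$p$ Lie group of any dimension, let $W$ be as in \S \ref{sec:pairs} with $|W^{\G}| = q$, and let $\xi \in T(\G,W)$. Then the following are equivalent.
	\begin{enumerate}
		\item There is a $\G$-extension $\Li/K$ with $W_{\Li} \simeq W$ such that $\xi_{\Li/K}$ is associated to $\xi$.
		\item We have $m(\xi) \leq n+2$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Propositions \ref{prop:minimal} and \ref{prop:model} show that (i) implies (ii). Assume (ii).

	We view $W$ as a subgroup of $\mpi$. Let $\tilde{\G}$ be the group of all $(g,a) \in \G \times \Z_p^{\times}$ such that $g$ acts on $W$ as $a$. It acts on $\mpi$ through the second factor. As the group of invariants has order $q > 2$, the image of $\tilde{\G}$ in $\Z_p^{\times}$ is $G_0 := 1 + q\Z_p$. For the same reason, $G_0$ is the image of the cyclotomic character $\pi_0$ of $G_K$.

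	The kernel $A$ of $\tilde{\G} \rightarrow \G$ is $1 + |W|\Z_p$ if $W$ is finite, and it is trivial otherwise. We have $H^0(A,\mpi) = W$ and $H^i(A,\mpi) = 0$ for $i > 0$. So inflation gives isomorphisms
	\[
		H^2(\G,W) \simeq H^2(\tilde{\G},\mpi), \qquad
		\overline J^{\vee} = \Ext^1_{\Lambda}(\F_p,W) \simeq
		H^1(\tilde{\G},\mu_p) =: V.
	\]
	Through the first of these, $\xi$ defines a character of $H^2(G,\mpi)$ for each quotient $G$ of $\tilde{\G}$ that lies above $G_0$. Call a homomorphism $\pi: G_K \rightarrow G$ \emph{good} if it is surjective, lifts $\pi_0$ and satisfies $\inv \circ \pi^{\ast} = \xi$. It suffices to construct a good homomorphism to $\tilde{\G}$, since its composite with $\tilde{\G} \rightarrow \G$ defines the required extension.

	Consider the form $b(x,y) := \xi(x \cup y)$ on $V$. It is alternating. For $p = 2$ this holds because $x \cup x$ is the Bockstein of $x$, which vanishes in $H^2(\tilde{\G},\mu_4)$. Let $R$ be the radical of $b$. The subspace $V_0 := H^1(\G,\F_p) = \overline{\Delta}^{\vee}$ has codimension at most $1$ in $V$. The duality $\Tor_1^{\Lambda}(Z,-) \simeq \Ext^1_{\Lambda}(-,W)^{\vee}$ is natural with respect to homomorphisms $\Delta \rightarrow \F_p$. Hence $\overline{\xi}$ is, up to sign, the restriction of $b$ to $V \times V_0$. By \eqref{eqn:m} we get
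	\[
		n + 2 \geq m(\xi) = \dim V + \dim(V_0 \cap R) \geq \dim V + \dim R - 1.
	\]
	Both $n$ and $\dim V + \dim R$ are even, and so $\dim V + \dim R \leq n+2$.

	The Hilbert symbol makes $H^1(K,\F_p)$ a symplectic space of dimension $n+2$. By the last inequality there is an isometric embedding $\iota: V \rightarrow H^1(K,\F_p)$. By Witt's theorem we may assume that $\iota$ agrees with $\pi_0^{\ast}$ on the line $H^1(G_0,\F_p)$.

	Choose a basis $x_1, \dots, x_s$ of a complement of this line in $V$. It defines a quotient $G_1 := G_0 \times \F_p^s$ of $\tilde{\G}$ with the same Frattini quotient as $\tilde{\G}$. The map
	\[
		\pi_1 := (\pi_0, \iota x_1, \dots, \iota x_s): G_K \longrightarrow G_1
	\]
	is surjective because $\iota$ is injective. For a split extension $G' = G \times \F_p$, formula \eqref{eqn:twist} with $\Pi = G'$ shows that $H^2(G',\mpi)$ is generated by $H^2(G,\mpi)$ and cup products of characters of order $p$. Since $H^2(G_0,\mpi) = 0$, such cup products generate $H^2(G_1,\mpi)$. As $\iota$ is an isometry, $\pi_1$ is good.

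	Now write $\tilde{\G}$ as the inverse limit of a finite or infinite chain of quotients $G_1, G_2, \dots$, where $G_{i+1}$ is a central extension of $G_i$ by $\F_p$. It remains to show that a good map $\pi_i$ to $G_i$ lifts to a good map to $G_{i+1}$.

	Let $\varepsilon \in H^2(G_i,\mu_p)$ be the class of this extension. It inflates to zero on $\tilde{\G}$, and so $\inv(\pi_i^{\ast}\varepsilon) = \xi(\varepsilon) = 0$. Hence $\pi_i$ has a lift $\pi'$. Every lift is surjective, since $G_{i+1}$ and $G_i$ have the same Frattini quotient.

	The character $\xi - \inv \circ \pi'^{\ast}$ of $H^2(G_{i+1},\mpi)$ vanishes on classes inflated from $G_i$. So it factors through $\delta$ by Lemma \ref{lem:central}. The map $\pi_i^{\ast}$ is injective on $H^1(G_i,\mu_p)$, and the Hilbert symbol is nondegenerate. Thus there is a $c \in H^1(K,\F_p)$ such that
	\[
		\xi(\omega) - \inv(\pi'^{\ast}\omega) =
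		\inv(\pi_i^{\ast}\delta(\omega) \cup c)
	\]
	for all $\omega$. By \eqref{eqn:twist} the lift $c\pi'$ is good.
\end{proof}

\begin{corollary} \label{cor:count}
	Let $K$, $\G$ and $W$ be as in Theorem \ref{thm:existence}. The modules $X_{\Li}$ of the $\G$-extensions of $K$ with $W_{\Li} \simeq W$ are exactly the modules $M(v,w)$ of the $W$-pairs of length $n+2$. If $\G$ is one-dimensional or has dimension at least $4$, their isomorphism classes correspond bijectively to the submodules $\Z_p\xi$ of $T(\G,W)$ with $m(\xi) \leq n+2$.
\end{corollary}

\begin{proof}
	This follows from Theorems \ref{thm:main} and \ref{thm:existence} together with Propositions \ref{prop:minimal} and \ref{prop:model}.
\end{proof}

\begin{remark}
	The towers in \cite{Ni-mc} contain the unramified $\Z_p$-extension of $K$. Suppose that $\G = H \rtimes \Gamma$, that $W$ is finite with $W^H = W^{\G}$, and that $K(\mpi)/K$ is totally ramified. Then $\Li$ in Theorem \ref{thm:existence} can be chosen so that $\Li^H/K$ is unramified. Indeed, both $\tilde{\G}$ and $G_K$ now map onto $\Gamma \times G_0$, and $H^2(\Gamma \times G_0,\mpi) = 0$. So the proof works with this group in place of $G_0$.
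\end{remark}

\begin{example} \label{ex:product}
	Let $H$ be a finite $p$-group that is minimally generated by $r$ elements. Let $\G = H \times \Gamma$ with $\Gamma = \Gal(K(\mpi)/K)$, and let $W = \mpi$ with trivial action of $H$. Then
	\[
		T(\G,W) \simeq H^2(H,W_K)^{\vee} \simeq H_2(H,\Z/q\Z),
	\]
	and $m(\xi) \leq m(0) = 2r+2$. If $n \geq 2r$, the modules therefore correspond to the cyclic subgroups of $H_2(H,\Z/q\Z)$. For elementary abelian $H$ this group is $\F_p^{r(r+1)/2}$, which gives the number stated in the introduction.

	Let $H = \langle h \rangle$ have order $p$, and let $N$ be the sum of its elements. Choose $\gamma \in \Gamma$ acting on $W$ as $1+q$. Then
	\[
		v = \left(h-1,\; 1 - \gamma + \tfrac{q}{p}N\right), \qquad
		w = (\gamma-1,\; h-1)^t
	\]
	is a $W$-pair. Its class is nonzero because its length is less than $m(0) = 4$. The module $M(v,w)$ is generated by $(0,N)$, and $Nv = (0,(1+q-\gamma)N)$, so that $M(v,w) \simeq \Z_p(1)$. The two modules that occur are thus
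	\[
		\Z_p(1) \oplus \Lambda^n \qquad \mbox{and} \qquad
		\Omega^2\Z_p \oplus DZ \oplus \Lambda^{n-2}.
	\]
\end{example}

\subsection{The roots of unity as a direct summand}
We return to an arbitrary $p$-adic field $K$ and an arbitrary one-dimensional group $\G = H \rtimes \Gamma$. Suppose that $\Li$ contains $\mpi$. The norm-coherent roots of unity form a submodule $\Z_p(1)$ of $X_{\Li}$. By \eqref{eqn:intro} for the extension $\Li/\Li^{\Gamma_0}$, the quotient $X' := X_{\Li}/\Z_p(1)$ is free over $\Lambda(\Gamma_0)$.

Let $H_p$ be a Sylow $p$-subgroup of $H$ and let $F_{\infty}$ be its fixed field. We have $X_{\Li}^{H_p} = X_{F_{\infty}}$, as one sees by writing both sides as limits of completed multiplicative groups. The reciprocity map identifies $\widehat H^0(H_p, X_{\Li})$ with $H_p^{\ab}$. We assume that $H_p$ acts trivially on $\mpi$. This is automatic if $p$ is odd or $\sqrt{-1} \in K$.

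\begin{theorem} \label{thm:classical}
	Under these assumptions the following are equivalent.
	\begin{enumerate}
		\item We have $X_{\Li} \simeq \Z_p(1) \oplus \Lambda^n$.
		\item The submodule $\Z_p(1)$ is a direct summand of $X_{\Li}$.
		\item The reciprocity map $X_{F_{\infty}} \rightarrow H_p^{\ab}$ maps $\Z_p(1)$ onto $H_p^{\ab}$.
	\end{enumerate}
	If these conditions hold, then $H_p$ is cyclic.
\end{theorem}

\begin{proof}
	We first show that (iii) holds if and only if $X'$ is a cohomologically trivial $H_p$-module. The module $\Lambda$ is cohomologically trivial. So Proposition \ref{prop:model} and \eqref{eqn:MYD} give $\widehat H^i(H_p,X_{\Li}) \simeq \widehat H^{i-2}(H_p,\Z_p)$, and we obtain an exact sequence
	\[
		H_2(H_p,\Z_p) \rightarrow \widehat H^{-1}(H_p,X') \rightarrow
		\Z_p(1)/|H_p| \rightarrow H_p^{\ab} \rightarrow
		\widehat H^0(H_p,X') \rightarrow 0.
	\]
	If $X'$ is cohomologically trivial, then (iii) follows. Conversely, (iii) implies that $H_p^{\ab}$ is cyclic, and hence so is $H_p$. Then the first term vanishes and the third arrow is bijective. So the cohomology of $X'$ vanishes in two consecutive degrees, and $X'$ is cohomologically trivial \cite[Chapter IX]{Se}.

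	Since $\Z_p(1)$ is the torsion submodule, (i) implies (ii). Assume (ii). To prove (iii) we may suppose that $H_p \neq 1$. Then $\Z_p(1)$ has infinite projective dimension, so it is not a summand of $Y(v)$. By Corollary \ref{cor:summand} the module $X'$ is a summand of $Y(v)$. It is therefore cohomologically trivial, and (iii) holds.

	Finally, assume (iii). Then $X'$ is torsionfree over $\Z_p$ and cohomologically trivial for $H$. So $A \otimes_{\Z_p} X'$ is cohomologically trivial for $H$ whenever $A$ is a finite $\Lambda$-module \cite[Chapter IX]{Se}. Hence $H_2(\G, A \otimes_{\Z_p} X') = 0$, and so $\pd_{\Lambda} X' \leq 1$. Moreover,
	\[
		\Ext^1_{\Lambda}(X',\Lambda) \simeq
		\Ext^1_{\Lambda(\Gamma_0)}(X',\Lambda(\Gamma_0)) = 0.
	\]
	Thus $X'$ is projective.

	By Proposition \ref{prop:model} the module $X'$ becomes free of rank $n$ over the total ring of fractions of $\Lambda$. Nickel's analogue of Swan's theorem \cite[Corollary 2.12]{Ni} says that this base change determines a projective module over the localization of $\Lambda$ at any height $1$ prime of $\Lambda(\Gamma_0)$. Applied to the augmentation ideal of $\Lambda(\Gamma_0)$, it shows that $\Q_p \otimes_{\Z_p} X'_{\Gamma_0}$ is free of rank $n$ over $\Q_p[\G/\Gamma_0]$. Then $X'_{\Gamma_0}$ is free of rank $n$ over $\Z_p[\G/\Gamma_0]$ by Swan's theorem \cite{Sw}. Nakayama's lemma gives $X' \simeq \Lambda^n$, and (i) follows.
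\end{proof}

\begin{example}
	Let $p$ be odd, $K = \Q_p(\zeta_p)$ and $\Li = K(\mpi, \sqrt[p]{a})$ with $|H| = p$. Condition (iii) says that the Hilbert symbol $(\zeta_p, a)$ is nontrivial. So \eqref{eqn:intro} holds for $a = 1+p$ and fails for $a = p$.
\end{example}

\section{Iwasawa theory of number fields} \label{sec:global}

For a number field $L$ we let $\Li = \bigcup_j L_j$ be the cyclotomic $\Z_p$-extension. We write $\mu_L$ for the $\mu$-invariant of the Galois group of the maximal unramified abelian pro-$p$-extension of $\Li$. We put
\[
	E_L := \varprojlim_j (\mathcal{O}_{L_j}^{\times} \otimes_{\Z} \Z_p).
\]
If $L/K$ is Galois and $\G = \Gal(\Li/K)$, a subscript $(p)$ denotes localization at the prime ideal $(p)$ of $\Lambda(\Gamma_0)$.

The main step in the following proof is the reciprocity law for a Massey product. The idea of testing units against extensions with one auxiliary ramified prime goes back to Thaine \cite{Th}.

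\begin{theorem} \label{thm:global}
	Let $K$ be a number field that contains the $2p$-th roots of unity. Then the following are equivalent.
	\begin{enumerate}
		\item We have $\mu_K = 0$.
		\item For every finite Galois $p$-extension $L/K$, the module $(E_L)_{(p)}$ is free over $\Lambda(\Gal(\Li/K))_{(p)}$.
		\item For every cyclic extension $L/K$ of degree $p$ that is not contained in $K_{\infty}$, the group $E_K/N_{L/K}E_L$ is finite.
	\end{enumerate}
\end{theorem}

\begin{proof}
	If (i) holds, then $\mu_L = 0$ for every Galois $p$-extension $L/K$ by a theorem of Iwasawa \cite{Iw}. Then \cite[Theorem 5.5]{Ni} says that $(E_L)_{(p)}$ is free of rank $[K:\Q]/2$. So (ii) holds.

	In the situation of (iii) we have $\Gal(\Li/K) = H \times \Gamma$ with $|H| = p$. The finitely generated $\Lambda(\Gamma)$-module $E_K/N_{L/K}E_L = \widehat H^0(H,E_L)$ is annihilated by $p$. If (ii) holds, it vanishes at $(p)$ and so is finite.

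	Now assume (iii), and suppose that $\mu_K > 0$. Choose a finite set $S$ of places of $K$ that contains those above $p$ and $\infty$, such that the $S$-class group of $K$ is trivial. Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. Put $\Gamma := \Gal(K_{\infty}/K)$ and $\mathfrak o := \F_p\llbracket \Gamma \rrbracket = \F_p\llbracket t \rrbracket$. Let $k$ be the field of fractions of $\mathfrak o$, and let $\kappa: G_S \rightarrow \Gamma \subset \mathfrak o^{\times}$ be the natural character. We identify $\mu_p$ with $\F_p$. All cochains are continuous.

	\emph{Step 1: two cocycles.} Every open subgroup of $\Gamma$ has trivial cohomology with coefficients in $k(\kappa^{\pm 1})$. So restriction identifies $H^1(G_S,k(\kappa^{\pm 1}))$ with the group of equivariant homomorphisms $\ker(\kappa) \rightarrow k(\kappa^{\pm 1})$. The same holds for the decomposition group $G_w$ at any finite place $w$, since $\kappa(G_w)$ is open in $\Gamma$.

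	Consider the maximal unramified abelian pro-$p$-extension of $K_{\infty}$ in which all places above $S$ split. There are only finitely many such places, so its Galois group has $\mu$-invariant $\mu_K > 0$. This group therefore has a nonzero $\Lambda(\Gamma)$-homomorphism to $\mathfrak o$. We obtain a cocycle $c: G_S \rightarrow k(\kappa)$ that is nonzero on $\ker(\kappa)$ and is a coboundary on each $G_w$. We write $c = dx_w$ on $G_w$, with $x_w \in k(\kappa)$.

	Kummer theory and Shapiro's lemma embed $E_K/pE_K$ into $H^1(G_S,\mathfrak o(\kappa^{-1}))$. The $\Lambda(\Gamma)$-rank of $E_K$ is $[K:\Q]/2 > 0$, so $E_K/pE_K$ has an element that is not $\mathfrak o$-torsion. It gives a cocycle $e: G_S \rightarrow k(\kappa^{-1})$ that is nonzero on $\ker(\kappa)$.

	\emph{Step 2: their cup product.} A cochain with values in the trivial module $k$ is a Laurent series in $t$ whose coefficients are cochains with values in $\F_p$. We apply results on $\F_p$-cohomology coefficient by coefficient. In particular, we have invariant maps $\inv_w: H^2(G_w,k) \rightarrow k$.

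	The class of $e \cup c$ in $H^2(G_S,k)$ is locally trivial. It vanishes because the $S$-class group is trivial. Choose a cochain $z: G_S \rightarrow k$ with $dz = e \cup c$. For each $w$ the cochain
	\[
		z_w := z + e \cup x_w
	\]
	is a homomorphism $G_w \rightarrow k$, and it is unramified if $w \notin S$. Fix the groups $G_w$ for $w \in S$. By compactness there is an integer $B$ such that $z$ and all $z_w$ with $w \in S$ take values in $t^{-B}\mathfrak o$.

	\emph{Step 3: an auxiliary prime.} Let $\mathfrak q \notin S$ be a prime of $K$. Choose any decomposition group $G_{\mathfrak q}$, and let $\phi \in G_S$ be the corresponding Frobenius element. Since $c(\phi) = (\kappa(\phi)-1)x_{\mathfrak q}$, we have
	\begin{equation} \label{eqn:pole}
		z_{\mathfrak q}(\phi) = z(\phi) +
		\frac{\kappa(\phi) e(\phi) c(\phi)}{\kappa(\phi)-1}.
	\end{equation}
	Let $a \in K$ generate $\mathfrak q$ in the ring of $S$-integers. Put $L := K(\sqrt[p]{a})$ and let $\psi \in H^1(K,\F_p)$ be the Kummer character of $a$. As $\mathfrak q$ ramifies in $L$, condition (iii) applies. It shows that for some $j$ the class of $t^j e$ is a corestriction from $L$. Hence $\psi \cup e = dy$ for a cochain $y: G_K \rightarrow k(\kappa^{-1})$.

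	Now $y \cup c + \psi \cup z$ is a $2$-cocycle on $G_K$ with values in $k$. On $G_w$ we have $d(y \cup x_w) = \psi \cup e \cup x_w - y \cup c$, so this cocycle is cohomologous there to $\psi \cup z_w$. For $w \notin S \cup \{\mathfrak q\}$ both factors are unramified and the class vanishes. The reciprocity law for the Brauer group gives
	\[
		\pm z_{\mathfrak q}(\phi) = \inv_{\mathfrak q}(\psi \cup z_{\mathfrak q})
		= -\sum_{w \in S} \inv_w(\psi \cup z_w) \in t^{-B}\mathfrak o.
	\]
	Together with \eqref{eqn:pole} this shows that
	\begin{equation} \label{eqn:bound}
		e(\phi)c(\phi) \in (\kappa(\phi)-1)\, t^{-B}\mathfrak o.
	\end{equation}

	\emph{Step 4: conclusion.} The integer $B$ does not depend on $\mathfrak q$ or $\phi$. By Chebotarev's density theorem and continuity, \eqref{eqn:bound} holds for all $\phi \in G_S$. In particular, the product $ec$ vanishes on $\ker(\kappa)$. But $e$ and $c$ restrict to nonzero homomorphisms on this group, and no group is the union of two proper subgroups. This contradiction proves (i).
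\end{proof}

\begin{corollary}
	Iwasawa's conjecture that $\mu_K = 0$ for all number fields $K$ holds if and only if the conclusion of \cite[Theorem 5.5]{Ni} for the prime ideal $(p)$ holds without its hypothesis on $\mu$.
\end{corollary}

\begin{proof}
	One implication is \cite[Theorem 5.5]{Ni} itself. For the other, apply Theorem \ref{thm:global} to $K' := K(\zeta_{2p})$ and note that $\mu_{K'} = 0$ implies $\mu_K = 0$ \cite{Iw}.
\end{proof}

\end{document}
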